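\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[authoryear]{natbib}
\usepackage{dsfont}
\usepackage{hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}
\hypersetup{colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue}

\newcommand{\T}{\Theta}
\newcommand{\E}{\mathds{E}}
\renewcommand{\P}{\mathds{P}}
\newcommand{\Et}{\mathds{E}_{\Theta}}
\newcommand{\Pt}{\mathds{P}_{\Theta}}
\newcommand{\G}{\mathds{G}}
\newcommand{\R}{\mathds{R}}
\newcommand{\ind}[1]{\mathds{1}\{#1\}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem*{criterion}{Convergence criterion}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\textbf{\textsf{An elementary proof of the uniform central limit theorem\\[2pt] for random forests}}}

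\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Random forests are computed with finitely many trees, but are usually analyzed with infinitely many. Scornet (2014) connected the two by a uniform central limit theorem, which he proved by bracketing entropy under a regularity condition on the connection function of the forest. We give a short proof that needs no such condition. A tree is a sum of a bounded number of weighted orthant indicators, and these are controlled by applying L\'evy's reflection inequality once per coordinate. Neither entropy nor chaining is used, and almost sure uniform convergence follows from the same inequality. We also give a short proof of the second result announced by Scornet, the consistency of $q$ quantile forests, under weaker assumptions.
\end{abstract}

\section{Introduction}

A random forest predicts by averaging $M$ regression trees, each grown on the same training set with its own independent randomization \citep{Br01}. Its statistical theory is mostly written for the infinite forest, in which this average is replaced by an expectation \citep[e.g.,][]{BiDeLu08,ScBiVe15}. One therefore wants to know how far a computed forest is from its infinite counterpart.

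At a single query point, this is an ordinary Monte Carlo question, which arises in the work of \citet{WaHaEf14} and \citet{MeHo16}. The fluctuations of the prediction error have been studied by \citet{Lo19} and \citet{LoWuLe20}. For the whole prediction function, the answer is the main theorem of \citet[Theorem 3.2]{Sc14}: given the data, the difference between the two forests, multiplied by $\sqrt M$, converges in distribution to a Gaussian process, uniformly in the query point.

The original proof is the only one we know of. It treats separately the forests whose connection function is piecewise constant and those for which this function has a suitable modulus of continuity. In the second case, it builds brackets on a regular grid and invokes the bracketing central limit theorem \citep[Theorem 2.5.6]{VaWe96}. The modulus must then be estimated for each model. For uniform forests, this takes three lemmas, including a coupling of the cuts and an exact computation of a connection probability.

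Our starting point is that none of this information on the cuts is needed. A tree has at most $n$ nonempty cells and each of them has $2^d$ corners, so a forest is a sum of $2^dn$ weighted empirical distribution functions. Such functions obey a uniform central limit theorem whatever the law of the corners. We prove this directly, from one fourth-moment bound. The only limit theorems we quote for it are the central limit theorem in $\R^k$ and the standard characterization of convergence in distribution for bounded processes.

The ingredients have clear precedents. \citet[Section 3.1]{DoDu21} represent a tree as the distribution function of a signed measure in their study of gradient boosting. The uniform central limit theorem for multivariate empirical distribution functions is classical \citep{Du66,Ne71}. Proving a maximal inequality one coordinate at a time goes back to \citet{Wi69}, and summing bounds over small blocks is the usual route to tightness \citep{Bi68}. Our contribution is to combine them into a short proof for forests, which shows that the regularity condition can be dropped.

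Section 2 fixes the notation and Section 3 states the limit theorems. Section 4, which is independent of Section 3, deals with quantile forests. The proofs are collected in Section 5. Numbered results of \citet{Sc14} refer to the arXiv text.

\section{Notation}

Let $\mathcal D_n=((\bX_1,Y_1),\dots,(\bX_n,Y_n))$ consist of independent copies of a pair $(\bX,Y)\in[0,1]^d\times\R$ with $\E Y^2<\infty$, and let $m(\bx)=\E[Y\mid\bX=\bx]$. Coordinates are written $\bx=(x^{(1)},\dots,x^{(d)})$, and $\bx\le\bz$ means that $x^{(j)}\le z^{(j)}$ for all $j$.

A tree is grown from $\mathcal D_n$ and an independent random variable $\T$ by cutting $[0,1]^d$ along coordinates. Its cells are thus boxes, and $A_n(\bx,\T)$ denotes the one containing $\bx$. Points lying on a cut go to the upper side, so that each cell has the form
\begin{equation}\label{eq:box}
[0,1]^d\cap\prod_{j=1}^d[u_j,v_j),\qquad 0\le u_j\le v_j\le 2 .
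\end{equation}
Other conventions are covered by Remark \ref{rem:boundary}. The tree predicts the average response in the cell, and $0$ if the cell is empty:
\begin{equation}\label{eq:tree}
m_n(\bx,\T)=\sum_{i=1}^n w_i(\T)\,Y_i\,\ind{\bx\in A_n(\bX_i,\T)} .
\end{equation}
Here $w_i(\T)$ is the reciprocal of the number of data points in $A_n(\bX_i,\T)$. If the tree resamples or discards observations, $w_i(\T)$ is the corresponding share of observation $i$ in the average. We use only that $0\le w_i\le1$, and that the weights and the endpoints of the cells are measurable.

Let $\T_1,\T_2,\dots$ be independent copies of $\T$, independent of $\mathcal D_n$, and let $\Pt$ and $\Et$ denote probability and expectation over these variables, the data being fixed. The finite and infinite forests are
\[
m_{M,n}(\bx)=\frac1M\sum_{t=1}^M m_n(\bx,\T_t)
\qquad\text{and}\qquad
m_{\infty,n}(\bx)=\Et[m_n(\bx,\T)] .
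\]
For a bounded measurable function $f$, we put
\[
\G_Mf=\frac1{\sqrt M}\sum_{t=1}^M\big(f(\T_t)-\Et f(\T)\big).
\]
Finally, $\ell^\infty([0,1]^d)$ is the space of bounded functions on the cube, with the supremum norm $\|\cdot\|_\infty$. Convergence in distribution in this space has its usual meaning \citep{VaWe96}.

\section{Finite and infinite random forests}

In this section the training set is fixed, $b=\max_i|Y_i|$, and $M$ tends to infinity. The following identity is all that we need to know about trees.

\begin{lemma}\label{lem:corners}
Let $L=2^dn$. There exist measurable functions $c_1,\dots,c_L$ with values in $[-b,b]$ and $\bV_1,\dots,\bV_L$ with values in $\R^d$ such that, for all $\theta$ and all $\bx\in[0,1]^d$,
\[
m_n(\bx,\theta)=\sum_{r=1}^L c_r(\theta)\,\ind{\bV_r(\theta)\le\bx}.
\]
\end{lemma}

Its first consequence strengthens Theorem 3.1 of \citet{Sc14}, which gives almost sure convergence at all points simultaneously, for forests with a continuous or piecewise constant connection function.

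\begin{theorem}\label{th:lln}
For every random forest and every $M\ge1$,
\[
\Et\|m_{M,n}-m_{\infty,n}\|_\infty^4\le\frac{96\cdot2^{5d}\,n^4b^4}{M^2}.
\]
In particular, conditionally on $\mathcal D_n$, $\|m_{M,n}-m_{\infty,n}\|_\infty\to0$ almost surely.
\end{theorem}

We now come to the main result.

\begin{theorem}\label{th:clt}
For every random forest, conditionally on $\mathcal D_n$,
\[
Z_M=\sqrt M\,(m_{M,n}-m_{\infty,n})\ \underset{M\to\infty}{\overset{\mathcal L}{\longrightarrow}}\ Z
\qquad\text{in }\ell^\infty([0,1]^d),
\]
where $Z$ is a tight centered Gaussian process with covariance
\[
\operatorname{Cov}\big(Z(\bx),Z(\bz)\big)=\operatorname{Cov}_\T\big(m_n(\bx,\T),m_n(\bz,\T)\big).
\]
\end{theorem}

This is Theorem 3.2 of \citet{Sc14} without its assumption {\bf(H1)}. That assumption concerns the connection function $K_n(\bx,\bz)=\Pt[\bz\in A_n(\bx,\T)]$. It asks either that $K_n$ be piecewise constant or that, for some $C,A>0$ and $\alpha<2$, one have $1-K_n(\bx,\bz)\le\varepsilon^2/8$ at all distances below $C\exp(-A/\varepsilon^{\alpha})$. Theorem \ref{th:clt} applies with nothing to check to Breiman's forests, to uniform forests and to extremely randomized trees \citep{GeErWe06}. It also allows cuts whose law has both atoms and a continuous part.

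\begin{remark}\label{rem:boundary}
The treatment of points lying on a cut is immaterial. Since $\ind{u<x}=1-\ind{1-u\le1-x}$, the indicator of a box with any combination of open and closed faces is a signed sum of at most $4^d$ terms $\ind{\bV\le(\bx,{\bf1}-\bx)}$, with $\bV\in\R^{2d}$. The proofs use only the form given in Lemma \ref{lem:corners}. It therefore suffices to run them in dimension $2d$ and to restrict the processes to the points $(\bx,{\bf1}-\bx)$. Only the constant in Theorem \ref{th:lln} changes.
\end{remark}

\begin{remark}
Box-shaped cells are also the setting of \citet{Sc14}, whose brackets rely on them. For cells of arbitrary shape, {\bf(H1)} would not be enough. Take $d=n=1$, $Y_1=1$, $\T$ uniform on $[0,1]$, and a dense $G_\delta$ set $E\subset\R$ of measure zero. Let the two cells be $[0,1]\cap(E+\T)$ and its complement. Then $K_n\equiv1$ and $m_{\infty,n}\equiv1$. Yet, by Baire's theorem, some point of $[0,1]$ lies in all the sets $E+\T_t$, and almost surely every $m_{M,n}$ vanishes there.
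\end{remark}

\section{Consistency of quantile forests}

We now let $n$ tend to infinity and consider the risk $R(m_{\infty,n})=\E[m_{\infty,n}(\bX)-m(\bX)]^2$, where $\bX$ is independent of the data and of $\T$.

Fix $q\in[1/2,1)$. The $q$ quantile tree of \citet{Sc14} is grown on $a_n$ observations drawn uniformly without replacement, and its construction ignores the responses. Each cell holding $N\ge2$ points is cut along a coordinate drawn uniformly, independently of what precedes. If $N=2$, the cut is halfway between the two points. If $N\ge3$, a number $q'\in[1-q,q]\cap(1/N,1-1/N)$ is selected, the cut passes through the point of rank $\lfloor q'N\rfloor+1$ along that coordinate, and this point is discarded. In both cases,
\begin{equation}\label{eq:balance}
\text{each child holds at least one point and at most $qN$ points.}
\end{equation}
Every leaf ends up holding one point, and predicts its response. We work under the following assumption, which excludes ties almost surely.

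\medskip
\noindent{\bf(H)} {\it The coordinates of $\bX$ have no atoms, $m$ is continuous on $[0,1]^d$, and $\operatorname{Var}[Y\mid\bX]\le\sigma^2$ for some finite constant $\sigma^2$.}

\begin{theorem}\label{th:quantile}
Assume {\bf(H)}. If $a_n\to\infty$ and $a_n/n\to0$, then the infinite $q$ quantile forest satisfies $R(m_{\infty,n})\to0$.
\end{theorem}

Theorem 4.2 of \citet{Sc14} gives this conclusion for Gaussian noise and a density bounded above and away from zero. (Its condition $a_n/n\to\infty$ is a misprint for $a_n/n\to0$.) The proof there compares the empirical cuts, one by one, with those of a theoretical tree. We instead follow a sum of side lengths weighted by the numbers of points, which contracts at each level. This idea comes from the analysis of median trees in \citet[Chapter 20]{DeGyLu96}; see also \citet{BiDe13}. The variance bound $\sigma^2a_n/n$ rests on Scornet's observation that no weight exceeds $a_n/n$.

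\section{Proofs}

\subsection{Proof of Lemma \ref{lem:corners} and Theorem \ref{th:lln}}

\begin{proof}[Proof of Lemma \ref{lem:corners}]
On $[0,1]^d$, the indicator of the box (\ref{eq:box}) equals
\[
\prod_{j=1}^d\big(\ind{u_j\le x^{(j)}}-\ind{v_j\le x^{(j)}}\big)=\sum_{\bV}\pm\ind{\bV\le\bx},
\]
where the sum runs over the $2^d$ corners $\bV$ of $\prod_j[u_j,v_j]$. Substitute this in each of the $n$ terms of (\ref{eq:tree}). The resulting coefficients are $\pm w_i(\theta)Y_i$.
\end{proof}

For measurable functions $c$ and $\bV$ of $\theta$, with values in $[-b,b]$ and $\R^d$, let
\[
S_M(c,\bV)=\sup_{\bx\in[0,1]^d}\big|\G_M\big(c\,\ind{\bV\le\bx}\big)\big| .
\]
By right-continuity, the supremum may be taken over rational points, so it is measurable. Both limit theorems follow from the next bound.

\begin{lemma}\label{lem:max}
If $\Pt[c(\T)\ne0]\le p$, then
\[
\Et\,S_M(c,\bV)^4\le\kappa\Big(p^2+\frac pM\Big),\qquad\text{where }\kappa=48\cdot2^db^4 .
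\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_M$ be independent uniform signs, independent of the $\T_t$'s. We first recall L\'evy's inequality: if $h_1,\dots,h_M$ are fixed bounded functions and $U_k=\sum_{t\le k}\xi_th_t$, then
\begin{equation}\label{eq:levy}
\E\max_{k\le M}\|U_k\|_\infty^4\le2\,\E\|U_M\|_\infty^4 .
\end{equation}
Indeed, let $\tau$ be the first $k$ such that $\|U_k\|_\infty>s$. On $\{\tau=k\}$, one of $U_M$ and $2U_k-U_M$ has norm larger than $s$. Reversing the signs after $k$ exchanges these two functions and preserves $\{\tau=k\}$. Hence $\P[\tau=k]\le2\,\P[\tau=k,\|U_M\|_\infty>s]$. Summing over $k$ and integrating against $4s^3\,{\rm d}s$ gives (\ref{eq:levy}).

Now, for $0\le j\le d$, put
\[
H_j=\sup_{\bx\in[0,1]^d}\Big|\sum_{t=1}^M\xi_t\,c(\T_t)\prod_{l\le j}\ind{V^{(l)}(\T_t)\le x^{(l)}}\Big| .
\]
The usual symmetrization gives
\[
M^2\,\Et S_M(c,\bV)^4\le16\,\E H_d^4 .
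\]
(By Jensen's inequality, replace each expectation in $\G_M$ by an independent copy of the corresponding term. The differences are symmetric, so they may be multiplied by the $\xi_t$'s. Then use the triangle inequality in $\mathds L^4$.)

Condition on the $\T_t$'s, fix $j\ge1$, and relabel the $\T_t$'s so that $V^{(j)}(\T_t)$ is nondecreasing in $t$. The factor $\ind{V^{(j)}(\T_t)\le x^{(j)}}$ then selects an initial segment of the indices. With $h_t(\bx)=c(\T_t)\prod_{l<j}\ind{V^{(l)}(\T_t)\le x^{(l)}}$, we thus have $H_j\le\max_k\|U_k\|_\infty$ and $H_{j-1}=\|U_M\|_\infty$. By (\ref{eq:levy}), $\E H_j^4\le2\,\E H_{j-1}^4$. Therefore
\[
\E H_d^4\le2^d\,\E\Big(\sum_t\xi_t\,c(\T_t)\Big)^4\le3\cdot2^d\,\Et\Big(\sum_tc(\T_t)^2\Big)^2\le3\cdot2^db^4\,(M^2p^2+Mp),
\]
because $\Et c(\T)^2\le b^2p$ and $\Et c(\T)^4\le b^4p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lln}]
Lemma \ref{lem:corners} gives $\|Z_M\|_\infty\le\sum_rS_M(c_r,\bV_r)$. By Lemma \ref{lem:max} with $p=1$, $\Et\|Z_M\|_\infty^4\le2\kappa L^4$, which is the stated bound. As this bound is summable in $M$, the series $\sum_M\|m_{M,n}-m_{\infty,n}\|_\infty^4$ converges almost surely.
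\end{proof}

\subsection{Proof of Theorem \ref{th:clt}}

We use the general characterization of convergence in distribution for bounded processes \citep[Theorem 18.14]{Va98}.

\begin{criterion}
A sequence $Z_M$ converges in distribution in $\ell^\infty([0,1]^d)$ to a tight limit if and only if
\begin{enumerate}
\item[(i)] its finite-dimensional marginals converge in distribution;
\item[(ii)] for all $\varepsilon,\eta>0$, there is a finite partition $B_1,\dots,B_k$ of $[0,1]^d$ such that, with $\P^*$ denoting outer probability,
\[
\limsup_{M\to\infty}\P^*\Big[\max_i\sup_{\bx,\bz\in B_i}|Z_M(\bx)-Z_M(\bz)|\ge\varepsilon\Big]\le\eta .
\]
\end{enumerate}
\end{criterion}

Since the trees are bounded, independent and identically distributed, the multivariate central limit theorem gives (i) and identifies the limit as Gaussian with the stated covariance.

To prove (ii), fix an integer $Q\ge2$. Let $\Gamma$ be the finite set made of $0$, $1$, and those quantiles of order $1/Q,\dots,(Q-1)/Q$ of the $Ld$ variables $V_r^{(j)}(\T)$ that lie in $[0,1]$. Call \emph{gap} an open interval between two consecutive points of $\Gamma$. Gaps are disjoint and contain none of these quantiles. So, for all $r$ and $j$, the numbers $p_I=\Pt[V_r^{(j)}(\T)\in I]$ satisfy
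\[
\max_Ip_I\le\frac1Q\qquad\text{and}\qquad\sum_Ip_I\le1 .
\]

Let $\pi(\bx)$ be obtained by rounding each coordinate of $\bx$ down to $\Gamma$. Go from $\bx$ to $\pi(\bx)$ by rounding one coordinate at a time. A coordinate that lies in $\Gamma$ does not move. If the $j$-th coordinate lies in a gap $I$, and rounding it takes the current point $\bz$ to $\bz'$, then
\[
\ind{\bV_r\le\bz}-\ind{\bV_r\le\bz'}=\ind{V_r^{(j)}\in I}\,\ind{\bV_r\le\bz}.
\]
The right-hand side is again a weighted orthant indicator, and its weight is nonzero with probability $p_I$. By Lemma \ref{lem:corners} and the linearity of $\G_M$,
\[
\|Z_M-Z_M\circ\pi\|_\infty\le D_M:=\sum_{r=1}^L\sum_{j=1}^d\max_I\,S_M\big(c_r\ind{V_r^{(j)}\in I},\bV_r\big).
\]
For each $r$ and $j$, Lemma \ref{lem:max} yields
\[
\Et\max_I\,S_M\big(c_r\ind{V_r^{(j)}\in I},\bV_r\big)^4\le\kappa\sum_I\Big(p_I^2+\frac{p_I}M\Big)\le\kappa\Big(\frac1Q+\frac1M\Big).
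\]
Hence $\limsup_M\Et D_M\le Ld\,(\kappa/Q)^{1/4}$. The level sets of $\pi$ form a finite partition of the cube, and $Z_M$ oscillates by at most $2D_M$ on each of them. Taking $Q$ large enough, Markov's inequality gives (ii). \qed

\subsection{Proof of Theorem \ref{th:quantile}}

We first show that the cells shrink.

\begin{lemma}\label{lem:diam}
If the coordinates of $\bX$ have no atoms and $a_n\to\infty$, then $\E[\operatorname{diam}A_n(\bX,\T)]\to0$.
\end{lemma}

\begin{proof}
Fix a coordinate $j$. Let $\ell(A)$ be the length of the $j$-th side of a cell $A$, and let $N(A)$ be the number of points it holds. Let $\mathcal P_k$ be the partition at depth $k$, in which leaves reached earlier are kept, and set
\[
\Phi_k=\sum_{A\in\mathcal P_k}\big(N(A)-1\big)\,\ell(A).
\]
Leaves contribute zero. By (\ref{eq:balance}), any child $A'$ of a cell $A$ satisfies $N(A')-1\le q\,(N(A)-1)$. If $A$ is cut along coordinate $j$, the lengths of its children add up to $\ell(A)$, so together they contribute at most $q$ times what $A$ did. If $A$ is cut along another coordinate, the contribution does not increase. The first case has conditional probability $1/d$, so
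\[
\E\Phi_k\le a_n\rho^k,\qquad\text{where }\rho=1-\frac{1-q}d<1 .
\]

Let $\mu$ be the law of $\bX$, and let $\Delta_n$ be the supremum, over all boxes, of the absolute difference between $\mu$ and the empirical measure of the subsample. The subsample consists of $a_n$ independent copies of $\bX$, so $\E\Delta_n\to0$ by the Glivenko--Cantelli theorem in $\R^d$. A cell $A\in\mathcal P_k$ contains the $N(A)$ points it holds and at most $k$ discarded points, one per ancestor. Thus $\mu(A)\le(N(A)+k)/a_n+\Delta_n$. Since $\mathcal P_k$ has at most $2^k$ cells and the leaves refine it,
\[
\E\,\ell\big(A_n(\bX,\T)\big)\le\E\sum_{A\in\mathcal P_k}\mu(A)\,\ell(A)\le\rho^k+2^k\Big(\frac{k+1}{a_n}+\E\Delta_n\Big).
\]
Let $n\to\infty$, then $k\to\infty$, and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:quantile}]
Let $J$ be the index of the point held by the leaf of $\bX$, and let $W_i=\Pt[J=i]$, with $\bX$ and $\mathcal D_n$ fixed. These weights sum to one and depend only on $\bX,\bX_1,\dots,\bX_n$. Moreover $W_i\le a_n/n$, since $J=i$ requires observation $i$ to be subsampled. With $\varepsilon_i=Y_i-m(\bX_i)$,
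\[
m_{\infty,n}(\bX)-m(\bX)=\Et\big[m(\bX_J)-m(\bX)\big]+\sum_{i=1}^nW_i\varepsilon_i .
\]
Given $\bX,\bX_1,\dots,\bX_n$, the $\varepsilon_i$'s are independent and centered, with variance at most $\sigma^2$, and $\sum_iW_i^2\le a_n/n$. If $\omega$ denotes the modulus of continuity of $m$, it follows that
\[
R(m_{\infty,n})\le\E\Big[\omega\big(\operatorname{diam}A_n(\bX,\T)\big)^2\Big]+\sigma^2\,\frac{a_n}n .
\]
The function $\omega$ is bounded and tends to zero at the origin, so the first term tends to zero by Lemma \ref{lem:diam}. The second does so by assumption.
\end{proof}

\end{document}
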